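\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sl}{\mathcal{S}}
\DeclareMathOperator{\interior}{int}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Prop]{Remark}

\title[From Birkhoff's shortening to Birkhoff sections]{From Birkhoff's shortening process\\ to Birkhoff sections of geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alves and Mazzucchelli that the geodesic flow of every closed orientable Riemannian surface has a Birkhoff section, and we remove the orientability assumption. The proof consists in showing, by means of Birkhoff's polygonal shortening and a degree count, that every geodesic is crossed by a closed one. Similar arguments give short proofs of their results on the forced existence of closed geodesics and on the $C^0$-stability of flat links.
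\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical way of shortening a loop on a Riemannian surface is Birkhoff's \cite{Bir17}: inscribe a geodesic polygon, join the midpoints of consecutive edges, and repeat. Unlike the curve shortening flow, this process offers no control on self-intersections. However, it has no singularities, and it shares with the flow an avoidance property: a loop that is disjoint from a geodesic stays disjoint from it.

Alves and Mazzucchelli \cite{AM25} developed a Morse theory for the curve shortening flow, and used it to prove that geodesic flows of closed orientable surfaces always have Birkhoff sections. The main aim of this article is to derive their theorem from the avoidance property of Birkhoff's process. In our argument, a degree prevents an explicit family of loops from being pushed off a closed set. The same scheme gives short proofs of the three other principal theorems of \cite{AM25}. The statements are collected in the next three subsections. All surfaces are smooth and connected, and geodesics are non-constant and defined on the whole of $\R$.

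\subsection{Existence of Birkhoff sections}

Let $(M,g)$ be a closed Riemannian surface, and $\psi_t$ its geodesic flow on the unit tangent bundle $SM$, with generator $X$. A \emph{Birkhoff section} is a compact immersed surface $\Sigma\looparrowright SM$ with three properties: its boundary covers periodic orbits; its interior is embedded in the complement of these orbits and is transverse to $X$; and it meets every orbit segment of some fixed duration.

Birkhoff \cite{Bir17} constructed such sections when the curvature has a strict sign. For generic metrics, their existence follows from the work of Contreras and Mazzucchelli on Reeb flows \cite{CM22}. Contreras, Knieper, Mazzucchelli and Schulz \cite{CKMS24} reproved this with the curve shortening flow, under weaker generic hypotheses. For arbitrary metrics on orientable surfaces, the following statement is \cite[Theorem~D]{AM25}.

\begin{MainThm}\label{mt:Birkhoff}
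Every closed Riemannian surface has a Birkhoff section for its geodesic flow.
\end{MainThm}

The proof in \cite{AM25} is the only one known to us. It combines a local homology theory within flat knot types, computations for model metrics with focusing caps, a non-trapping theorem for convex polygons from \cite{CKMS24}, a selection of innermost simple closed geodesics, Fried's surgery \cite{Fri83}, and the Lusternik--Schnirelmann theorem. We retain only the last of these, and only for the sphere and the projective plane.

Say that two geodesics \emph{cross} when they have a transverse intersection. We reduce Theorem~\ref{mt:Birkhoff} to the following statement, which for orientable surfaces is implicit in \cite[Section~6]{AM25}, and which we prove directly.

\begin{MainThm}\label{mt:crossing}
On a closed Riemannian surface, every geodesic is crossed by a closed geodesic.
\end{MainThm}

Here is the idea. Let $K$ be the closure of a geodesic violating the statement. In positive genus, $K$ lies in a disk. We slide a non-contractible loop across this disk, and observe that shortening would push the whole homotopy off $K$, although it covers $K$ with degree one. On the sphere, we take a closed geodesic disjoint from $K$ and argue in the same way with a square of round circles. Once Theorem~\ref{mt:crossing} is known, compactness of $SM$ gives finitely many closed geodesics crossing all the others, and a function counting these crossings gives the section.

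The convexity of the complement of a union of geodesics, which underlies the avoidance property, appears in \cite[Lemma~2.3]{CKMS24}, and min-max arguments in convex regions are familiar from the work of Bangert \cite{Ban93}. Building sections out of closed geodesics is an idea of Birkhoff. We carry it out by the blow-up and averaging method of Schwartzman and Fried \cite{Sch57,Fri82}; see also \cite{CDHR24}.

\begin{Remark}
Our compactness argument does not bound the number of boundary components of the section. For such a bound, see \cite[Remark~1.2]{AM25}.
\end{Remark}

\subsection{Forced existence of closed geodesics}

In \cite{AM25}, Birkhoff sections are obtained from two forcing results, Theorems~B and~C there. We do not need them, but our two families of loops prove them as well, without model metrics.

\begin{MainThm}\label{mt:multiplicity}
Let $\gamma$ be a contractible simple closed geodesic on a closed orientable Riemannian surface of positive genus. Each non-trivial free homotopy class contains arbitrarily long closed geodesics that meet $\gamma$. If the class contains no iterated loops, infinitely many of these are geometrically distinct.
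\end{MainThm}

\begin{MainThm}\label{mt:sphere}
If $\gamma_+$ and $\gamma_-$ are disjoint simple closed geodesics on a Riemannian 2-sphere, some simple closed geodesic meets each of them exactly twice.
\end{MainThm}

\subsection{$C^0$-stability of flat links}

A \emph{link} is a finite tuple $c=(c_1,\dots,c_n)$ of smooth immersed loops, viewed as a map from a disjoint union of circles. We write $I(c)$ for the number of unordered pairs of distinct points with the same image. The link is \emph{flat} when the two branches are transverse at every such pair. A \emph{flat link type} is a path component of the space of flat links, taken with the $C^3$ topology and modulo orientation preserving reparametrizations. For $n=1$ we speak of \emph{flat knot types}. A flat link type is \emph{primitive} when the closures of the flat knot types of its components contain no iterated loops.

\begin{MainThm}\label{mt:links}
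Let $\LL$ be a primitive flat link type on a closed Riemannian surface $(M,g)$. Let $\gamma\in\LL$ be a link of non-degenerate closed geodesics, no two of which share both their length and, up to orientation, their flat knot type. Given $\epsilon>0$, every metric $h$ close enough to $g$ in the $C^0$ topology has a link of closed geodesics $\zeta\in\LL$ with $|L_h(\zeta_i)-L_g(\gamma_i)|<\epsilon$ for all $i$.
\end{MainThm}

This is \cite[Theorem~A]{AM25}, except that the words ``up to orientation'' do not appear there. In both proofs the hypothesis serves to prevent two of the new geodesics from having the same image, and we have read it accordingly.

As in \cite{AM25}, we rely on Angenent's analysis of the curve shortening flow, and we control the link type through the monotonicity of $I$. We replace local homology and the intertwining of the flows of $g$ and $h$ by a single Brouwer degree. The local picture behind it is close to White's strong minimax property \cite{Whi94}.

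\subsection{Organization of the paper}
Section~\ref{s:prelim} sets up Birkhoff's process. Theorem~\ref{mt:crossing} is proved in Section~\ref{s:crossing}, and Theorem~\ref{mt:Birkhoff} in Section~\ref{s:sections}. These three sections are independent of the remaining two, which contain the proofs of Theorems~\ref{mt:multiplicity} and~\ref{mt:sphere} (Section~\ref{s:forcing}) and of Theorem~\ref{mt:links} (Section~\ref{s:links}).

\section{Preliminaries}\label{s:prelim}

Loops are continuous maps $S^1=\R/\Z\to M$, with the uniform topology. We call a non-empty compact set $K\subset M$ \emph{saturated} when it is a union of geodesics. Let $\rho$ be one third of the injectivity radius. The \emph{chord} of a path of diameter at most $\rho$ is the shortest geodesic segment joining its endpoints.

\begin{Lemma}\label{l:chord}
If a path of diameter at most $\rho$ misses a saturated set $K$, so does its chord.
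\end{Lemma}

\begin{proof}
Suppose that the chord contains a point $p\in K$. The path lies in the closed ball of radius $2\rho$ about $p$, and $K$ contains a diameter of this ball. In normal coordinates at $p$, the endpoints of the path lie on opposite rays, and not on that diameter. Hence the diameter separates them, and the path meets $K$.
\end{proof}

\begin{Lemma}\label{l:shortening}
Let $c_q$ be a continuous family of loops, indexed by a compact space $Q$. It extends to a continuous family $c_q^t$, $t\geq0$, with $c_q^0=c_q$ and the following properties, in which $n$ denotes an integer.
\begin{itemize}
\item[(i)] If $c_q^n$ misses a saturated set, so does $c_q^t$ for all $t\geq n$.
\item[(ii)] For each $q$, a subsequence of $c_q^n$ converges to a closed geodesic or to a constant loop.
\item[(iii)] For $n\geq1$, the length $L(c_q^n)$ is continuous in $q$, is non-increasing in $n$, and tends to the length of this limit.
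\end{itemize}
\end{Lemma}

\begin{proof}
Choose $k$ so large that all the arcs $c_q|_{[i/k,(i+1)/k]}$ have diameter at most $\rho$. For $t\in[0,1]$, define $c_q^t$ by replacing each $c_q|_{[i/k,(i+t)/k]}$ with its chord. Then $c_q^1$ belongs to the compact space $P$ of geodesic $k$-gons with edge lengths $d_i\leq\rho$, each edge being traversed at constant speed in time $1/k$.

For $x\in P$ and $s\in[0,1]$, let $D_s(x)$ be the polygon obtained by advancing each vertex of $x$ by the fraction $s/2$ of the following edge. Its $i$-th edge is the chord of an arc of $x$ of length $(1-\frac s2)d_i+\frac s2d_{i+1}\leq\rho$, so $D_s(x)\in P$. Set $c_q^{n+s}:=D_s(c_q^n)$ for $n\geq1$. Lemma~\ref{l:chord} gives (i).

The continuous function $e(x):=\sum_i d_i^2$ satisfies
\[
e(D_1(x))\leq\sum_i\Big(\frac{d_i+d_{i+1}}2\Big)^2\leq e(x).
\]
Equality throughout forces $x$ to have equal edges and no corners, that is, to be a closed geodesic or a constant. Equality does hold at every limit point of the sequence $c_q^n$ in $P$, and (ii) follows. Finally, (iii) holds because the length is continuous on $P$ and is not increased by $D_1$.
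\end{proof}

In particular, every non-trivial free homotopy class contains a closed geodesic.

\begin{Cor}\label{c:push}
Let $\OO$ be the set of loops that miss at least one of the saturated sets $K_1,\dots,K_r$. Suppose that $\OO$ contains all the closed geodesics and constant loops homotopic to some $c_q$. Then there is an $n$ such that $c_q^n\in\OO$ for all $q\in Q$.
\end{Cor}

\begin{proof}
The sets $\{q\mid c_q^n\in\OO\}$ are open. They increase with $n$ by (i), and they cover $Q$ by (ii).
\end{proof}

\section{Crossing a geodesic}\label{s:crossing}

\subsection{Sliding a loop across a disk}

\begin{Prop}\label{p:disk}
Let $M$ be orientable, and let $K$ be a saturated set in the interior of a compact disk $B\subset M$. Every non-trivial free homotopy class contains a closed geodesic that meets $K$.
\end{Prop}

\begin{proof}
Represent the class by a loop $\alpha$ in $M\setminus\interior(B)$ based on $\partial B$. Let $\beta_q$, $q\in[0,1]$, be a based contraction of $\partial B$ within $B$, and set $c_q:=\alpha*\beta_q$. The loops $c_0$ and $c_1$ miss $K$, and the cylinder $(q,s)\mapsto c_q(s)$ has degree $\pm1$ over any point $p\in K$. By Lemma~\ref{l:shortening}(i), the loops $c_0^t$ and $c_1^t$ never meet $p$, so every cylinder $(q,s)\mapsto c_q^t(s)$ has the same degree over $p$. If the statement failed, Corollary~\ref{c:push} would make one of these cylinders miss $p$.
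\end{proof}

\subsection{A square of circles}\label{ss:square}

Let $K_\pm$ be compact subsets of the open hemispheres $\{\pm z>0\}$ of the unit sphere in $\R^3$, containing the respective poles. Let $\OO$ be the open set of loops that miss $K_+$ or $K_-$. For $q=(\theta,r)$ in $Q:=[0,\pi]\times[-1,1]$, define $c_q$ by traversing the parallel $\{z=r\}$ once counterclockwise, and then rotating it by the angle $\theta$ about the $x$-axis.

\begin{Lemma}\label{l:square}
The restriction of $q\mapsto c_q$ to $\partial Q$ is a non-contractible loop in $\OO$.
\end{Lemma}

\begin{proof}
The sides $r=\pm1$ consist of constant loops, and the sides $\theta=0,\pi$ consist of parallels. All these loops belong to $\OO$.

Let $d_\pm(c)$ be the distance from the image of $c$ to $K_\pm$, and consider the continuous function $u:=d_+/(d_++d_-):\OO\to[0,1]$. The loops with $0<u<1$ miss both poles, so they have a locally constant winding number $w$ about the $z$-axis. Define $F:\OO\to\R/\Z$ by
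\[
F(c):=\begin{cases}u(c)\bmod1&\text{if }0<u(c)<1\text{ and }w(c)=1,\\ 0&\text{otherwise.}\end{cases}
\]
This map is continuous, because $u\bmod 1$ vanishes where $u\in\{0,1\}$.

On the sides $r=\pm1$ and $\theta=\pi$, the winding number is $0$ or $-1$ wherever it is defined, so $F=0$. On the side $\theta=0$ it is $1$ wherever it is defined, so $F=u\bmod1$, and $u$ goes from $1$ at the south pole to $0$ at the north pole. Thus $q\mapsto F(c_q)$ has degree $\pm1$ on $\partial Q$.
\end{proof}

\begin{Prop}\label{p:sphere}
On a Riemannian 2-sphere, let $K_+$ and $K_-$ be saturated sets on opposite sides of a smooth embedded circle. Some closed geodesic meets both of them.
\end{Prop}

\begin{proof}
A diffeomorphism onto the unit sphere puts us in the above situation. Suppose that all closed geodesics belong to $\OO$, as all constant loops do. Corollary~\ref{c:push} deforms the square $c_q$ into $\OO$, and by Lemma~\ref{l:shortening}(i) its boundary stays in $\OO$ throughout. This contradicts Lemma~\ref{l:square}.
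\end{proof}

\subsection{Closures of geodesics}

The Lusternik--Schnirelmann theorem \cite{LS29,Bal78,Gra89} states that every Riemannian 2-sphere has three geometrically distinct simple closed geodesics. Two will be enough for us.

\begin{proof}[Proof of Theorem~\ref{mt:crossing}]
Passing to a double cover, we may assume that $M$ is orientable. Suppose that a geodesic $\gamma$ is crossed by no closed geodesic. Let $\widetilde K\subset SM$ be the closure of its orbit, and $K\subset M$ the projection of $\widetilde K$, which is connected and saturated. Crossing a given closed geodesic is an open and flow-invariant condition on the initial vector. Hence no geodesic with orbit in $\widetilde K$ is crossed by a closed geodesic. A closed geodesic meeting $K$ must then be tangent to one of these geodesics, and so coincides with it up to reparametrization. Therefore:
\begin{itemize}
\item[$(*)$] Any closed geodesic that meets $K$ is contained in $K$, and is crossed by no closed geodesic.
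\end{itemize}

Assume that $M$ has genus $k\geq1$. Take a basis of $H_1(M;\Z)$ in which consecutive elements have non-zero intersection number, and represent it by closed geodesics $\alpha_1,\dots,\alpha_{2k}$. Consecutive ones cross, since otherwise they would be disjoint or have the same image, and their intersection number would vanish. Their union is therefore a connected graph, which misses $K$ by $(*)$. A thin regular neighborhood of this graph is a connected subsurface whose intersection form has rank $2k$. It thus has genus $k$, and its complement is a union of disks. One of these disks contains $K$. Proposition~\ref{p:disk} now gives a non-contractible closed geodesic meeting $K$. By $(*)$ it lies in that disk, which is absurd.

Assume that $M$ is a sphere. If some closed geodesic meets $K$, then by $(*)$ we may replace $\gamma$ with it, and $K$ becomes its image. In either case, at most one closed geodesic meets $K$, up to reparametrization. So there is a simple closed geodesic $\alpha$ disjoint from $K$. Since $K$ is connected, a parallel copy of $\alpha$ separates $K$ from $\alpha$. Proposition~\ref{p:sphere} gives a closed geodesic meeting both $K$ and $\alpha$, contrary to $(*)$.
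\end{proof}

\section{Birkhoff sections}\label{s:sections}

\subsection{A finite system of closed geodesics}

\begin{Prop}\label{p:section}
Let $\gamma_1,\dots,\gamma_n$ be geometrically distinct, non-iterated closed geodesics. Suppose that, for some $T>0$, every unit-speed geodesic crosses one of them at a time in $(0,T)$. Then there is a Birkhoff section whose boundary lies on the orbits $\pm\dot\gamma_i$.
\end{Prop}

On orientable surfaces this is the step that \cite{CKMS24,AM25} perform with Fried's surgery. We give a direct proof in the next subsection, after deducing the main theorem.

\begin{proof}[Proof of Theorem~\ref{mt:Birkhoff}]
By Theorem~\ref{mt:crossing}, the geodesic issuing from any $v\in SM$ crosses some closed geodesic at some time. Geodesics issuing from nearby vectors cross the same closed geodesic at nearby times. By compactness, there are finitely many closed geodesics and a $T>0$ such that every unit-speed geodesic crosses one of them at a time in $(-T/2,T/2)$. After a shift of time, Proposition~\ref{p:section} applies.
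\end{proof}

\subsection{Counting crossings}

\begin{proof}[Proof of Proposition~\ref{p:section}]
Let $\Gamma\subset M$ be the union of the $\gamma_i$, and $\dot\Gamma\subset SM$ the union of the orbits $\pm\dot\gamma_i$.

\smallskip\noindent
\emph{Step 1: a circle-valued function.} Let $A$ be the disjoint union of the $\epsilon$-neighborhoods of the zero sections in the normal bundles of the $\gamma_i$. For small $\epsilon$, the exponential map $A\to M$ is a local diffeomorphism. Let $y$ be the fiber coordinate on $A$. It is defined only up to sign when $\gamma_i$ is one-sided, which will not matter. Each lift to $A$ of a vector $v\in SM$ gives a pair $(y,\dot y)$, where $\dot y$ is the derivative of $y$ in the direction of the lift.

Fix an even smooth function $\chi$, compactly supported in $(-\epsilon,\epsilon)$ and equal to $1$ near $0$. For $v$ not based on $\Gamma$, set
\[
b(v):=-\frac1\pi\sum_{\text{lifts of }v}\arctan\Big(\chi(y)\frac{\dot y}{y}\Big).
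\]
The number of non-zero terms is bounded, so $|b|\leq C$ for some constant $C$. Modulo $1$, each term equals $\frac1\pi\arg(y-\mathrm i\chi(y)\dot y)$, which is smooth except where $y=\dot y=0$. Hence $b\bmod1$ extends to a smooth map $f:SM\setminus\dot\Gamma\to\R/\Z$.

When a geodesic crosses a branch of $\Gamma$, the corresponding term of $b$ jumps from $\frac12$ to $-\frac12$. Thus, if neither $v$ nor $\psi_\tau(v)$ is based on $\Gamma$,
\[
\int_0^\tau Xf(\psi_t(v))\,dt=b(\psi_\tau(v))-b(v)+\#\{\text{branches crossed in }(0,\tau)\}.
\]
Fix $\tau:=mT$, where $m\geq2C+1$ is an integer. For all such $v$ we obtain
\begin{equation}\label{e:positive}
\int_0^\tau Xf(\psi_t(v))\,dt\geq1.
\end{equation}

\smallskip\noindent
\emph{Step 2: blowing up.} Let $\beta:N\to SM$ be the blow-up along $\dot\Gamma$. The compact manifold $N$ is obtained by replacing each point of $\dot\Gamma$ with its circle of normal directions, which we call a meridian. Since $X$ is tangent to $\dot\Gamma$, it lifts to a smooth vector field on $N$. The lifted flow, still denoted by $\psi_t$, acts on $\partial N$ as the linearized flow, so it maps meridians diffeomorphically to meridians.

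At a point of $\dot\Gamma$, exactly one lift has $y=\dot y=0$, and the pair $(y,\dot y)$ of this lift is a system of coordinates normal to $\dot\Gamma$. Writing $y-\mathrm i\dot y=re^{\mathrm i\vartheta}$, we have $f=\vartheta/\pi+f_0$ near that point, with $f_0$ smooth on $SM$. Hence $f$ extends smoothly to $N$, and its derivative along the meridians never vanishes. By density, \eqref{e:positive} holds for every $v\in N$.

\smallskip\noindent
\emph{Step 3: averaging.} Define $\bar f:N\to\R/\Z$ by
\[
\bar f:=f+\int_0^\tau\Big(1-\frac t\tau\Big)(Xf)\circ\psi_t\,dt,
\qquad\text{so that}\qquad
d\bar f=\frac1\tau\int_0^\tau\psi_t^*df\,dt.
\]
By \eqref{e:positive}, $X\bar f\geq1/\tau$. If $\xi\neq0$ is tangent to a meridian, the function $t\mapsto df(d\psi_t\,\xi)$ never vanishes, and so $d\bar f(\xi)\neq0$.

Consequently, $\Sigma:=\bar f^{-1}(0)$ is a compact surface with boundary $\Sigma\cap\partial N$. It is transverse to $X$ and to the meridians, and it meets every orbit segment of duration $\tau$. The map $\beta$ is a diffeomorphism from $\interior(N)$ to $SM\setminus\dot\Gamma$, and along $\partial N$ the kernel of $d\beta$ is the tangent line to the meridians. So $\beta|_\Sigma$ is an immersion, and it is the required Birkhoff section.
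\end{proof}

\section{Forced existence of closed geodesics}\label{s:forcing}

\subsection{Positive genus}

The loops $\alpha*\eta^m$ in the next proof are those used for the model metric in \cite[Section~5]{AM25}. Here we shorten them with the given metric.

\begin{proof}[Proof of Theorem~\ref{mt:multiplicity}]
Let $B$ be the compact disk bounded by $\gamma$. In $M\setminus B$, choose a loop $\alpha$ in the given class, and a loop $\eta$ parallel to $\gamma$ with the same base point. Let $\UU_m$ be the connected component of $\alpha*\eta^m$ in the space of loops missing $\gamma$, and let $\ell_m$ be the infimum of the length on $\UU_m$.

We claim that $\ell_m\to\infty$. Remove a point of $\interior(B)$ from $M$, and give the resulting surface a complete hyperbolic metric with a cusp. In $\mathrm{PSL}_2(\R)$, we may take $\eta=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $\alpha=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has $c\neq0$, because $\alpha$ is not a power of $\eta$. The trace $a+d+mc$ of $\alpha\eta^m$ diverges, and so does the minimal hyperbolic length in its class. On $M\setminus B$ the hyperbolic metric is comparable to $g$, which proves the claim.

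Take $m$ with $\ell_m>\ell_0$, and a homotopy $c_q$, $q\in[0,1]$, from $\alpha*\eta^m$ to $\alpha$. Apply Lemma~\ref{l:shortening}. Let $V$ be the set of $q$ such that some $c_q^n$ lies in $\UU_m$, and $W$ the set of $q$ such that some $c_q^n$ misses $\gamma$ and lies outside $\UU_m$. These sets are open, they are disjoint by (i), and $0\in V$, $1\in W$. A boundary point $q$ of $V$ belongs to neither, so all the $c_q^n$ meet $\gamma$. By (iii), the bound $L(c_{q'}^n)\geq\ell_m$ holds for all $q'\in V$ and $n\geq1$, hence also for $q'=q$. The limit provided by (ii) is a closed geodesic in the given class that meets $\gamma$ and has length at least $\ell_m$.

The last assertion holds because non-iterated closed geodesics of different lengths are geometrically distinct.
\end{proof}

\subsection{The curve shortening flow}

From now on we need the flow $\partial_tc=\kappa\nu$, where $\kappa\nu$ is the curvature vector. It acts on all components of a link at once, and defines a continuous local semi-flow $\phi^t$ along which $\frac d{dt}L=-\int\kappa^2ds$.

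A \emph{subloop} is the restriction of a component to an interval $[a,b]\subset\R$ whose endpoints form a transverse self-intersection. It is a \emph{$\delta$-subloop} if it bounds an immersed disk of area less than $\delta$ with a convex corner. Having a $\delta$-subloop is an open condition. We use three known facts; for non-orientable $M$, the first and third are applied in the orientation cover.
\begin{itemize}
\item[(F1)] \cite{Ang91}, \cite[Lemma~3.3]{Ang05}. If $c$ is a flat link, then $I(\phi^t(c))\leq I(c)$. The inequality is strict if $\phi^s(c)$ fails to be flat for some $s<t$.
\item[(F2)] \cite{Gra89}. On an orientable surface, an embedded loop either shrinks to a point in finite time, or converges smoothly to a simple closed geodesic along a sequence of times.
\item[(F3)] \cite[Lemmas~5.3 and~5.4]{Ang05}. Suppose that the evolution of a flat knot ends at a finite time $t_*$, and that its length does not tend to zero. Then, for each $\delta>0$, it has a $\delta$-subloop at all times close to $t_*$. Moreover, for $\delta$ small enough in terms of the metric, a $\delta$-subloop persists as long as the evolving loop remains flat.
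\end{itemize}

\subsection{Genus zero}

\begin{proof}[Proof of Theorem~\ref{mt:sphere}]
Identify the surface with the unit sphere so that $\gamma_\pm=\{z=\pm\frac12\}$. In Section~\ref{ss:square}, take for $K_\pm$ the closed caps $\{\pm z\geq\frac12\}$. Since $\OO$ is open, Lemma~\ref{l:square} remains true after we trim $Q$ slightly so as to remove the constant loops. By (F1), an embedded loop in $\OO$ stays in $\OO$ under the flow.

Suppose that the orbit of every $c_q$ enters $\OO$. For each $q$, the times $t$ with $\phi^t(c_q)\in\OO$ form an interval, and each of these times also works for nearby parameters. A partition of unity gives a continuous function $\tau$ with $\phi^{\tau(q)}(c_q)\in\OO$ for all $q$. The homotopy $\phi^{s\tau(q)}(c_q)$, $s\in[0,1]$, then contradicts Lemma~\ref{l:square}.

Hence the orbit of some $c_q$ meets both caps at all times, and in particular does not shrink to a point. By (F2) it accumulates on a simple closed geodesic $\zeta$, which meets both $\gamma_+$ and $\gamma_-$. Thus $\zeta$ crosses each of them in at least two points. If it crossed $\gamma_\pm$ in more than two, so would $\phi^t(c_q)$ for some $t$. The same would then hold for the evolution of a round circle close to $c_q$ and transverse to $\gamma_\pm$. Such a circle meets $\gamma_\pm$ at most twice, so this contradicts (F1).
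\end{proof}

\section{$C^0$-stability of flat links}\label{s:links}

\subsection{A slice through the link}

Let $\gamma=(\gamma_1,\dots,\gamma_n)$ be as in Theorem~\ref{mt:links}. Denote by $\ell_i$ and $k_i$ the length and the Morse index of $\gamma_i$, and set $k:=\sum k_i$. We reparametrize immersed loops with constant $g$-speed, keeping their base points, and regard them as elements of $W^{1,2}(S^1,M)$. Their $g$-energy is then $E=L_g^2$.

The time translates of $\gamma_i$ form a non-degenerate critical circle of $E$, whose negative bundle is trivialized by time translation. By the Morse--Bott lemma \cite[Chapter~2]{Kli78}, this circle has an arbitrarily small open tubular neighborhood $\NN_i$, with fiber coordinates $(\xi_-,\xi_+)$, $\xi_-\in\R^{k_i}$, in which
\[
E=\ell_i^2-|\xi_-|^2+|\xi_+|^2.
\]
For small $\mu>0$, the slice $\Sl_i:=\{\xi_-=0,\ E\leq(\ell_i+\mu)^2\}\subset\NN_i$ is closed in $W^{1,2}(S^1,M)$, and $E\geq\ell_i^2$ on it. Set $\NN:=\prod\NN_i$ and $\Sl:=\prod\Sl_i$, and let $\xi:\NN\to\R^k$ collect the coordinates $\xi_-$.

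\begin{Lemma}\label{l:near}
If the $\NN_i$ are small enough, there is an $a>0$ with the following property. Every link $c\in\NN$ satisfies $I(c)\geq I(\gamma)$. If equality holds, every disk bounded by a subloop of $c$ has $g$-area at least $a$.
\end{Lemma}

\begin{proof}
Up to time translations, $c$ is uniformly close to $\gamma$. A transverse intersection of two arcs survives uniformly small perturbations, so each pair counted by $I(\gamma)$ has a nearby pair counted by $I(c)$. If $I(c)=I(\gamma)$ there are no other pairs, and each subloop $\sigma$ of $c_i$ is uniformly close to a subloop $\sigma_0$ of $\gamma_i$.

The self-intersections cut $\gamma_i$ into finitely many arcs. For each arc, fix in advance two small closed balls disjoint from $\gamma_i$, joined by a segment that crosses $\gamma_i$ only once, on that arc. The subloop $\sigma_0$ runs over some arc an odd number of times. Hence $\sigma$ misses the two corresponding balls, and has odd intersection number with the segment. A disk bounded by $\sigma$ has different degrees modulo $2$ over the two balls, so it covers one of them.
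\end{proof}

\begin{Lemma}\label{l:family}
There are a product $Q=\prod D_i$ of compact balls $D_i\subset\R^{k_i}$ centered at $0$, and a smooth family of links $c_x=(c_{1,x_1},\dots,c_{n,x_n})\in\LL\cap\NN$, $x\in Q$, with the following properties: $c_0=\gamma$; $L_g(c_{i,x_i})<\ell_i$ when $x_i\neq0$; and $x\mapsto\xi(c_x)$ is a diffeomorphism onto its image.
\end{Lemma}

\begin{proof}
Identify $\R^{k_i}$ with a space of smooth vector fields along $\gamma_i$ on which the Hessian of $E$ is negative definite. Let $c_{i,x_i}$ be the constant speed reparametrization of $\exp_{\gamma_i}(x_i)$. This reparametrization does not increase the energy, so $E(c_{i,x_i})\leq\ell_i^2-C|x_i|^2$ near $0$, for some $C>0$. It follows that $|\xi_-(c_{i,x_i})|^2\geq C|x_i|^2$. Hence $x_i\mapsto\xi_-(c_{i,x_i})$ has invertible differential at $0$, and it suffices to take the $D_i$ small.
\end{proof}

\subsection{Continuation along the flow}

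\begin{proof}[Proof of Theorem~\ref{mt:links}]
Set $J_i:=[\lambda^{-1}\ell_i,\lambda\ell_i]$, where $\lambda>1$ is so close to $1$ that:
\begin{itemize}
\item $\lambda^2\ell_i<\ell_i+\mu$, and $\lambda^2L_g(c_{i,x_i})<\ell_i$ for $x_i\in\partial D_i$;
\item $J_i\subset(\ell_i-\epsilon,\ell_i+\epsilon)$, and $J_i\cap J_j=\varnothing$ whenever $\ell_i\neq\ell_j$.
\end{itemize}
Let $h$ satisfy $\lambda^{-1}\|\cdot\|_g\leq\|\cdot\|_h\leq\lambda\|\cdot\|_g$, and let $\phi^t$ be its curve shortening flow. Along this flow, $g$-lengths grow at most by the factor $\lambda^2$. Therefore
\[
Z:=\{(x,t)\in Q\times[0,\infty)\mid\phi^t(c_x)\text{ exists and lies in }\Sl\}
\]
misses $\partial Q\times[0,\infty)$. For the same reason, $Z$ is the zero set of the continuous map $\Xi(x,t):=\xi(\phi^t(c_x))$, defined on the open set where $\phi^t(c_x)$ exists and lies in $\NN$.

\smallskip\noindent
\emph{Step 1: if $(x,t)\in Z$ and $s\in[0,t]$, then $\phi^s(c_x)\in\LL$, and its $i$-th component has $h$-length in $J_i$.} The $h$-length is non-increasing, is at most $\lambda\ell_i$ at time $0$, and is at least $\lambda^{-1}\ell_i$ at time $t$. Slightly after time $t$ the link is still in $\NN$, so Lemma~\ref{l:near} gives $I\geq I(\gamma)=I(c_x)$ there. By (F1), the link has been flat throughout $[0,t]$.

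\smallskip\noindent
\emph{Step 2: $Z\cap\{t\leq T\}$ is compact for each $T$.} Since $\Sl$ is closed, it suffices to exclude a sequence $(x_j,t_j)\in Z$ converging to $(x,t)$, where the evolution of $c_x$ ends at a time $t_*\leq t$. By Step~1 and continuity, the components of $\phi^s(c_x)$ have lengths bounded away from zero for $s<t_*$. Fix a small $\delta<a/\lambda^2$. By (F3), $\phi^s(c_x)$ has a $\delta$-subloop for some $s<t_*$, and so does $\phi^s(c_{x_j})$ for large $j$. By Step~1 and (F3), $\phi^{t_j}(c_{x_j})$ still has a $\delta$-subloop. This link lies in $\LL\cap\NN$, which contradicts Lemma~\ref{l:near}.

\smallskip\noindent
\emph{Step 3: a limit of almost geodesic links.} By Lemma~\ref{l:family}, $\Xi(\cdot,0)$ has degree $\pm1$ over $0$. By Step~2 and the homotopy invariance of the Brouwer degree, $Z$ contains a point $(x,T)$ for every $T>0$. (For $k=0$ this just says that $Z$ is open and closed in $[0,\infty)$.) By Step~1, for some $s\in[0,T]$ the link $\phi^s(c_x)\in\LL$ satisfies
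\[
\int\kappa^2\,ds\leq\frac{\lambda-\lambda^{-1}}{T}\sum_i\ell_i.
\]
Parametrized with constant $h$-speed, these links are bounded in $W^{2,2}$. As $T\to\infty$, a subsequence converges in $C^1$ to a link $\zeta$ of closed geodesics of $h$, with $L_h(\zeta_i)\in J_i$.

\smallskip\noindent
\emph{Step 4: $\zeta\in\LL$.} Let $\KK_i$ be the flat knot type of $\gamma_i$, and write $\zeta_i=\eta^m$ with $\eta$ non-iterated. By Step~3, $\KK_i$ contains a graph $\exp_{\zeta_i}(u)$, where $u$ is a smooth, $C^1$-small normal vector field. The self-intersections of $\eta$ are transverse. So a self-tangency of $\exp_{\zeta_i}(su)$, for $s\in(0,1]$, can occur only when two sheets of $u$ over the same parameter of $\eta$ agree to first order. This condition is independent of $s$, and it fails for $s=1$. Hence all these graphs belong to $\KK_i$. Letting $s\to0$, we see that $\zeta_i$ lies in the closure of $\KK_i$. Since $\LL$ is primitive, $m=1$. Thus $\zeta_i$ is flat, and $\zeta_i\in\KK_i$.

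If $\zeta_i$ and $\zeta_j$ had the same image for some $i\neq j$, then $J_i$ would meet $J_j$. We would have $\ell_i=\ell_j$, and $\KK_i=\KK_j$ up to orientation, contrary to the hypothesis. Therefore $\zeta$ is a flat link. Smooth links that are $C^1$-close to a flat link have its type, and we conclude that $\zeta\in\LL$.
\end{proof}

\end{document}
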